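# Tilings with nonflat squares via the discrete wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich, Seitz and Stefanelli classified the arrangements of identical nonflat squares in $\mathbb R^3$ in which the four neighbours of each vertex are coplanar. Their proof is a case analysis of patches of up to sixteen squares. We give a short proof by linear algebra. Every such arrangement solves the discrete wave equation, and consequently the two families of cell diagonals span orthogonal subspaces of $\mathbb R^3$. One of these subspaces must be a line. The arrangement is therefore generated by a planar polygonal line that turns left or right by a fixed angle. The eight permitted tile types are the eight possible sequences of three consecutive turns, and the matching rules say that overlapping sequences agree.

## 1. Introduction

Fix $\theta\in(0,\pi/2)$ and put
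$$v=\sin\tfrac\theta2,\qquad \rho=\cos\tfrac\theta2,\qquad h=\sqrt{\cos\theta},\qquad \delta=2\arccos h .$$
Thus $0<v<\rho$ and $h^2=\rho^2-v^2=1-2v^2$. For a map $y\colon\mathbb Z^2\to\mathbb R^3$, the *bonds* at the vertex $(s,t)$ are
$$\begin{aligned}u_1&=y(s+1,t)-y(s,t),& u_2&=y(s,t+1)-y(s,t),\\ u_3&=y(s-1,t)-y(s,t),& u_4&=y(s,t-1)-y(s,t),\end{aligned}$$
with indices taken modulo $4$. Following [FSS], we call $y$ *admissible* if, at every vertex, the bonds have length $1$, consecutive bonds make the angle $\theta$, and opposite bonds make the angle $\delta$. That is,
$$|u_j|=1,\qquad u_j\cdot u_{j+1}=\cos\theta,\qquad u_j\cdot u_{j+2}=2\cos\theta-1, \tag{1}$$
or equivalently
$$|u_j|=1,\qquad |u_j-u_{j+1}|=2v,\qquad |u_j-u_{j+2}|=2\sqrt2\,v. \tag{1$'$}$$
No other positive value of $\delta$ is possible (Remark 5). The map $y$ is not assumed to be injective.

**Previous results.** Admissible maps arise in [FSS], after rescaling, as the ground states of an atomistic energy. The main theorem of that paper, Theorem 2.8, classifies them by the types of their $2\times2$ patches, called 4-tiles. It follows a classification for the hexagonal lattice by Friedrich and Stefanelli [FS].

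The proof in [FSS, Section 3 and Appendices A.1–A.3] is the only one I know. It sorts the 32 types of 4-tiles into six classes, computes boundary angles and boundary orientations, and eliminates three classes. It then examines pairs and $2\times2$ blocks of 4-tiles case by case, with explicit rotations for the cases that survive the combinatorial tests.

**What is new.** The contribution of this note is a new proof of the full classification, for every $\theta\in(0,\pi/2)$. We first derive a formula for all admissible maps directly from (1) (Theorem 1). The classification (Theorem 2) then follows by evaluating one determinant. The proof needs no boundary orientations and no enumeration of forbidden patches, and it uses no result of [FSS] or of any other paper. We also recover [FSS, Theorem 2.2] on incidence angles, with the explicit value $\gamma^*=4\arctan\sqrt{\cos\theta}$ for its constant.

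**Related ideas.** The picture of an admissible map as generated by one cross-section is due to [FSS], where it is a consequence of the classification. Our first step is d'Alembert's classical solution of the wave equation, on a lattice. Our second step is an elementary discrete relative of the fact that flat translation surfaces are cylinders; see [HL]. Cell diagonals also serve as discrete tangent vectors in the theory of checkerboard patterns; see [D]. Nets with four equal angles at each vertex are the discrete orthogonal geodesic nets of [RHS]. As I recall it, that paper also observes that edge-length constraints make such nets very rigid.

## 2. A formula for all admissible maps

A *motion* is an orientation-preserving isometry of $\mathbb R^3$. *Rotating the lattice* means replacing $y(s,t)$ by $y(-t,s)$. Both operations preserve admissibility.

Let $e=(0,0,1)$ and
$$\varphi=2\arccos(v/\rho)\in(0,\pi).$$
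Given signs $\varepsilon=(\varepsilon_n)_{n\in\mathbb Z}\in\{\pm1\}^{\mathbb Z}$, define a polygonal line $(c_n)_{n\in\mathbb Z}$ in the plane $e^\perp$, with edges $w_n=c_{n+1}-c_n$, as follows. Put $c_0=0$ and $w_0=(\rho,0,0)$. For every $n$, let $w_n$ be $w_{n-1}$ rotated about $e$ through the angle $\varepsilon_n\varphi$. Set
$$y_\varepsilon(s,t)=c_{s-t}+(s+t)\,v\,e .$$

**Theorem 1.** *A map $y\colon\mathbb Z^2\to\mathbb R^3$ is admissible if and only if, up to a motion and possibly a rotation of the lattice, $y=y_\varepsilon$ for some $\varepsilon\in\{\pm1\}^{\mathbb Z}$.*

*Proof.* Let $y$ be admissible. Denote the diagonals of the cell with lower left corner $(s,t)$ by
$$a(s,t)=y(s+1,t+1)-y(s,t),\qquad b(s,t)=y(s+1,t)-y(s,t+1).$$
By (1′), they all have length $2v$.

*Step 1: the wave equation.* At every vertex, (1) gives
$$|u_1-u_2+u_3-u_4|^2=4-8\cos\theta+4(2\cos\theta-1)=0 .$$
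Thus $u_1+u_3=u_2+u_4$, which is the discrete wave equation for $y$. At the vertex $(s,t)$ it yields
$$\begin{aligned}a(s,t-1)&=u_1-u_4=u_2-u_3=a(s-1,t),\\ b(s,t)&=u_1-u_2=u_4-u_3=b(s-1,t-1).\end{aligned}$$
So $a(s,t)$ depends only on $s+t$, and $b(s,t)$ depends only on $s-t$. Write $a(s,t)=a_{s+t}$ and $b(s,t)=b_{s-t}$.

*Step 2: one family of diagonals spans a line.* Each of $y(s,t)$ and $y(s+1,t+1)$ is equidistant from $y(s+1,t)$ and $y(s,t+1)$. Hence
$$a_{s+t}\cdot b_{s-t}=0 .$$
Moreover, by (1),
$$a_{s+t-1}\cdot b_{s-t}=(u_1-u_4)\cdot(u_1-u_2)=1-2\cos\theta+(2\cos\theta-1)=0 .$$
The first identity says that $a_m\perp b_n$ whenever $m-n$ is even. The second says the same whenever $m-n$ is odd. Therefore
$$\operatorname{span}\{a_m:m\in\mathbb Z\}\ \perp\ \operatorname{span}\{b_n:n\in\mathbb Z\}.$$
These are nonzero orthogonal subspaces of $\mathbb R^3$, so one of them is a line. Rotating the lattice exchanges them. We may therefore assume that $a_m=\pm a_{m-1}$ for all $m$.

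*Step 3: the diagonals $a_m$ are equal.* At the vertex $(s,t)$, the vectors $u_1$, $a_{s+t-1}-u_1$ and $a_{s+t}-u_1$ are bonds, so they have length $1$. Since $|a_m|=2v$, this gives
$$u_1\cdot a_{s+t-1}=u_1\cdot a_{s+t}=2v^2>0. \tag{2}$$
Hence $a_m=a_{m-1}$ for all $m$. After a motion, $y(0,0)=0$ and $a_m=2ve$. Now (2) says that $u_1\cdot e=v$ at every vertex. So the points $c_n:=y(n,0)-nve$ lie in $e^\perp$, and
$$y(s,t)=y(s-t,0)+2tve=c_{s-t}+(s+t)ve. \tag{3}$$

*Step 4: the cross-section.* It remains to decide which maps of the form (3), with all $c_n\in e^\perp$, are admissible. Put $w_n=c_{n+1}-c_n$. At a vertex with $s-t=n$, the bonds are
$$u_1=w_n+ve,\quad u_2=-w_{n-1}+ve,\quad u_3=-w_{n-1}-ve,\quad u_4=w_n-ve. \tag{4}$$
These are the consecutive vertices of a rectangle with side lengths $|w_{n-1}+w_n|$ and $2v$. Hence (1′) holds if and only if
$$|w_{n-1}|=|w_n|=\rho\qquad\text{and}\qquad|w_{n-1}+w_n|=2v .$$
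Two vectors of length $\rho$ at an angle $\psi\in[0,\pi]$ have a sum of length $2\rho\cos(\psi/2)$. So (3) is admissible exactly when every $w_n$ has length $\rho$ and is $w_{n-1}$ rotated through $\pm\varphi$. Up to a motion, these are precisely the maps $y_\varepsilon$. This proves both implications. ∎

## 3. The classification by 4-tiles

### Definitions and statement

We recall the definitions of [FSS], writing their signs as determinants.

The *cell* at $(s,t)$ has the vertices
$$y_1=y(s,t),\quad y_2=y(s+1,t),\quad y_3=y(s+1,t+1),\quad y_4=y(s,t+1).$$
It is *optimal* if its sides have length $1$ and its four angles equal $\theta$. Both diagonals then have length $2v$. An optimal cell is not planar, since a planar rhombus with equal diagonals has right angles. Its *form* is
$$\tau(s,t)=\operatorname{sgn}\det(y_2-y_1,\ y_4-y_1,\ y_3-y_1).$$
This determinant equals $(y_1+y_3-y_2-y_4)\cdot\big((y_2-y_1)\times(y_4-y_2)\big)$, whose sign defines the form in [FSS]. There the form $+$ is drawn as $\diagdown$ and the form $-$ as $\diagup$.

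The *4-tile* at $x\in\mathbb Z^2$ is the restriction of $y$ to $x+\{-1,0,1\}^2$. We call it *regular* if its four cells are optimal and (1) holds at $x$. These are the coplanar 4-tiles of [FSS].

Since (1) prescribes the Gram matrix of the bonds at the centre, a rotation takes them to the *reference position*
$$(\sqrt2v,0,\varsigma h),\quad(0,\sqrt2v,\varsigma h),\quad(-\sqrt2v,0,\varsigma h),\quad(0,-\sqrt2v,\varsigma h),$$
where $\varsigma=\pm1$. Then $\det(u_1,u_2,u_3)=4v^2h\varsigma$. The sign written in the centre of a tile symbol in [FSS] is $-\varsigma$, that is,
$$\chi(x)=-\operatorname{sgn}\det(u_1,u_2,u_3).$$
The *type* of a regular 4-tile consists of $\chi(x)$ and the forms of its four cells, which we label NW, NE, SW and SE. The other decorations in the symbols of [FSS] are determined by the type.

For signs $\alpha,\beta,\alpha'$, let $[\alpha,\beta,\alpha']$ denote the type with
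$$\mathrm{NW}=\alpha,\qquad \mathrm{NE}=\mathrm{SW}=\chi=\beta,\qquad \mathrm{SE}=\alpha' .$$
These eight words are exactly the eight types in [FSS, Theorem 2.8]. The table transcribes them in the order in which they are listed there.

| Type | NW | NE | SW | SE | Centre | Class in [FSS] | Word |
|---|---|---|---|---|---|---|---|
| $T_1$ | $\diagup$ | $\diagdown$ | $\diagdown$ | $\diagup$ | $+$ | Z | $[-,+,-]$ |
| $T_2$ | $\diagdown$ | $\diagup$ | $\diagup$ | $\diagdown$ | $-$ | Z | $[+,-,+]$ |
| $T_3$ | $\diagup$ | $\diagup$ | $\diagup$ | $\diagup$ | $-$ | D | $[-,-,-]$ |
| $T_4$ | $\diagdown$ | $\diagdown$ | $\diagdown$ | $\diagdown$ | $+$ | D | $[+,+,+]$ |
| $T_5$ | $\diagdown$ | $\diagdown$ | $\diagdown$ | $\diagup$ | $+$ | I | $[+,+,-]$ |
| $T_6$ | $\diagup$ | $\diagdown$ | $\diagdown$ | $\diagdown$ | $+$ | I | $[-,+,+]$ |
| $T_7$ | $\diagdown$ | $\diagup$ | $\diagup$ | $\diagup$ | $-$ | I | $[+,-,-]$ |
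| $T_8$ | $\diagup$ | $\diagup$ | $\diagup$ | $\diagdown$ | $-$ | I | $[-,-,+]$ |

Call $\sigma\colon2\mathbb Z^2\to\{T_1,\dots,T_8\}$ a *matching pattern* if, for all $(s,t)\in2\mathbb Z^2$, it satisfies $\sigma(s+2,t+2)=\sigma(s,t)$ and the matching conditions of [FSS]:

- **(M1)** $\ \sigma(s,t)\in\{T_1,T_3,T_5,T_7\}\iff\sigma(s,t-2)\in\{T_1,T_3,T_6,T_8\}$;
- **(M2)** $\ \sigma(s,t)\in\{T_2,T_4,T_6,T_8\}\iff\sigma(s,t-2)\in\{T_2,T_4,T_5,T_7\}$.

By the last column of the table, (M1) and (M2) say exactly that
$$\text{the last letter of }\sigma(s,t)\text{ is the first letter of }\sigma(s,t-2). \tag{M}$$

Finally, let $S_1,\dots,S_4$ be $(0,0),(1,0),(0,1),(1,1)$. If the 4-tiles of $y$ centred on $S_i+2\mathbb Z^2$ are regular, the *type function* $\sigma_i$ assigns to $x\in2\mathbb Z^2$ the type of the 4-tile at $S_i+x$.

**Theorem 2** ([FSS, Theorem 2.8], with existence and uniqueness made explicit).

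1. *A map $y$ is admissible if and only if, possibly after rotating the lattice, its four type functions are defined and are matching patterns.*
2. *For every matching pattern $\sigma$ and every $i\in\{1,\dots,4\}$, there is an admissible map $y$ with $\sigma_i=\sigma$.*
3. *Any map $\tilde y$ whose $i$-th type function is defined and equals $\sigma$ differs from this $y$ by a motion. In particular, $\tilde y$ is admissible.*

### Proof

**Lemma 3.** *For $y_\varepsilon$ we have $\tau(s,t)=\chi(s,t)=\varepsilon_{s-t}$. The 4-tile at $(s,t)$ has type $[\varepsilon_{n-1},\varepsilon_n,\varepsilon_{n+1}]$, where $n=s-t$.*

*Proof.* By (3) and (4), $y_\varepsilon(s+1,t+1)-y_\varepsilon(s,t)=2ve=u_2-u_3$. So both $\tau(s,t)$ and $\chi(s,t)$ are the sign of
$$-\det(u_1,u_2,u_3)=\det(u_1,u_2,2ve)=2v\det(w_{n-1},w_n,e)=2v\rho^2\varepsilon_n\sin\varphi .$$
This sign is $\varepsilon_n$. The cells NW, NE, SW, SE have lower left corners $(s-1,t)$, $(s,t)$, $(s-1,t-1)$, $(s,t-1)$. Their forms are therefore $\varepsilon_{n-1},\varepsilon_n,\varepsilon_n,\varepsilon_{n+1}$. ∎

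*Proof of Theorem 2.*

*Part 1.* Let $y$ be admissible. Then all its 4-tiles are regular. Motions preserve types, so by Theorem 1 we may assume $y=y_\varepsilon$. By Lemma 3, the type at $(s,t)$ is one of $T_1,\dots,T_8$ and depends only on $n=s-t$. The types at $(s,t)$ and $(s,t-2)$ are
$$[\varepsilon_{n-1},\varepsilon_n,\varepsilon_{n+1}]\qquad\text{and}\qquad[\varepsilon_{n+1},\varepsilon_{n+2},\varepsilon_{n+3}],$$
so (M) holds. Thus each $\sigma_i$ is a matching pattern. Conversely, if all four type functions are defined, then (1) holds at every vertex.

*Part 2.* After translating the lattice, we may assume $i=1$. We have $\sigma(2k,-2)=\sigma(2k+2,0)$. So by (M), the last letter of $\sigma(2k,0)$ is the first letter of $\sigma(2k+2,0)$. Hence there is a sequence $\varepsilon$ with
$$\sigma(2k,0)=[\varepsilon_{2k-1},\varepsilon_{2k},\varepsilon_{2k+1}]\qquad\text{for all }k\in\mathbb Z.$$
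The map $y_\varepsilon$ is admissible by Theorem 1. By Lemma 3, its type at $(s,t)\in2\mathbb Z^2$ is $\sigma(s-t,0)=\sigma(s,t)$.

*Part 3.* The type determines a regular 4-tile up to a motion. Indeed, it determines the reference position of the centre and its four neighbours. Each corner then has prescribed distances $1,2v,1$ from the other three vertices of its cell. These three are not collinear, and the form of the cell specifies on which side of their plane the corner lies.

Thus, for each $x\in S_i+2\mathbb Z^2$, there is a motion $g_x$ with $\tilde y=g_x\circ y$ on $x+\{-1,0,1\}^2$. Two adjacent such blocks share three lattice points. Their images under the admissible map $y$ make the angle $\delta\in(0,\pi)$, so they are not collinear. Two motions that agree at three noncollinear points are equal. Hence all the $g_x$ coincide. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

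We first recover the incidence angles of [FSS]. Let $d_1=(1,1)$ and $d_2=(-1,1)$. For $i\in\{1,2\}$, cut every lattice cell along its diagonal parallel to $d_i$, and orient the resulting triangles counterclockwise. Each bond lies in two image triangles, with oriented unit normals $\nu',\nu''$ and third vertices $y',y''$. Its *incidence angle* is $\gamma_i=\pm\arccos(\nu'\cdot\nu'')$, with the plus sign if and only if $(y'-y'')\cdot(\nu'-\nu'')\ge0$.

**Corollary 4.** *For $y_\varepsilon$, every bond joining a vertex with $s-t=n$ to a vertex with $s-t=n+1$ has*
$$\gamma_1=0,\qquad \gamma_2=\frac{\varepsilon_n+\varepsilon_{n+1}}2\,\gamma^*,\qquad\text{where }\gamma^*=4\arctan\sqrt{\cos\theta}\in(0,\pi).$$

Together with Theorem 1 and the identity $\tau(s,t)=\varepsilon_{s-t}$, this gives all three assertions of [FSS, Theorem 2.2].

*Proof.* The lattice reflection $(s,t)\mapsto(-t,-s)$ preserves $s-t$ and both triangulations, and it exchanges horizontal and vertical bonds. It acts on $y_\varepsilon$ as the reflection in $e^\perp$. Both reflections reverse orientation, so oriented normals are carried to oriented normals and $\gamma_i$ is preserved. It therefore suffices to treat the bond $u=w_n+ve$ from $(s,t)$ to $(s+1,t)$.

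Let $y'$ belong to the upper triangle, and put $p=y'-y_\varepsilon(s,t)$ and $q=y_\varepsilon(s+1,t)-y''$. Then $\nu'$ and $\nu''$ point along $u\times p$ and $u\times q$, and $y'-y''=p+q-u$.

For $i=1$ we have $p=q=2ve$, so $\gamma_1=0$. For $i=2$ we have $p=ve-w_{n-1}$ and $q=ve-w_{n+1}$. If $\varepsilon_n\ne\varepsilon_{n+1}$, then $p=q$ and $\gamma_2=0$.

Suppose that $\varepsilon_n=\varepsilon_{n+1}$. Then $w_{n\pm1}=\cos\varphi\;w_n\pm\varepsilon_n\sin\varphi\;e\times w_n$. Using $|u\times p|=|u\times q|=\sin\theta=2v\rho$ and $\sin\varphi=2vh/\rho^2$, we obtain
$$\nu'-\nu''=\frac{u\times(p-q)}{2v\rho}=\frac{2h\varepsilon_n}{\rho^3}\,(\rho^2e-vw_n).$$
Since $|\rho^2e-vw_n|=\rho$, it follows that
$$\sin\frac{|\gamma_2|}2=\frac{|\nu'-\nu''|}{2}=\frac h{\rho^2}=\frac{2h}{1+h^2}.$$
As $0<h<1$, this gives $|\gamma_2|=4\arctan h$. The sign of $\gamma_2$ is $\varepsilon_n$, because
$$(p+q-u)\cdot(\rho^2e-vw_n)=2v\rho^2(1+\cos\varphi)>0. \qquad ∎$$

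**Remark 5 (the value of $\delta$ is forced).** Suppose that unit vectors $u_1,\dots,u_4\in\mathbb R^3$ have consecutive angles $\theta$, and that both opposite angles equal some $\delta'\in(0,\pi]$. Then
$$u_1-u_3,\qquad u_2-u_4,\qquad u_1+u_2+u_3+u_4,\qquad u_1-u_2+u_3-u_4$$
are pairwise orthogonal, and the first three are nonzero. So the fourth vanishes. Its squared length is $4-8\cos\theta+4\cos\delta'$, whence $\delta'=\delta$.

**Remark 6 (dimension three is essential).** Take planar polygonal lines $(F_m)$ and $(G_n)$ with edges of length $1/\sqrt2$ and with $|F_{m+1}-F_{m-1}|=|G_{n+1}-G_{n-1}|=2v$. Then $y(s,t)=(F_{s+t},G_{s-t})\in\mathbb R^4$ satisfies (1′). If both lines always turn left, each family of diagonals spans a plane. So in $\mathbb R^4$ the lattice can roll up along both diagonals at once. In $\mathbb R^3$ this is prevented by the dimension count in Step 2.
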